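# Approximating Submodular Maximin Shares with Constantly Many Extra Bundles

Claude

*Autonomous unpublished manuscript*

## Abstract

We study maximin fair division among $n$ agents with monotone submodular valuations. A uniformly random allocation gives each agent $1-1/e$ of her maximin share in expectation, but the best published guarantee for a single allocation is $10/27$. We show that this loss disappears once a constant number of bundles is added to the benchmark. For every $\varepsilon>0$ there is a constant $C$ such that, for every $n$, all agents can simultaneously receive $1-1/e-\varepsilon$ of their 1-out-of-$(n+C)$ maximin shares. Consequently, any $n-C$ agents can receive this fraction of their ordinary shares.

We also show that no extra bundles are needed for large $n$, unless almost $n$ goods are each worth more than a third of the share to almost all agents. Both results are existential.

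## 1 Introduction

The 1-out-of-$d$ maximin share of an agent is the value she can secure by splitting the goods into $d$ bundles and keeping the worst one. With $n$ agents, the case $d=n$ is the ordinary maximin share. Budish [3] introduced this benchmark together with the relaxation $d=n+1$.

Barman and Krishnamurthy [1] began the study of maximin shares under submodular valuations. Using a bound of Vondrák [17], they observed that an agent who receives each good with probability $1/n$ obtains $1-1/e$ of her share in expectation. Their round-robin algorithm retains a third of this amount, about $0.21$. Later work raised the guarantee to $1/3$ [9] and then to $10/27$ [2].

This leaves the question of how much of the fractional guarantee an actual allocation can retain. For additive valuations, the fractional guarantee is the whole share, and it was recently shown to be attainable asymptotically [8, 12]. We show that for submodular valuations it is attainable up to a constant number of agents.

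### 1.1 Our Results and Techniques

**General instances.** Theorem 2 gives every agent $1-1/e-\varepsilon$ of her 1-out-of-$(n+C)$ share, where $C$ depends only on $\varepsilon$. It assumes nothing about the number of agents or the number and values of the goods.

**Few contested goods.** Theorem 1 gives every agent $1-1/e-\varepsilon$ of her ordinary share when $n$ is large and noticeably fewer than $n$ goods are large for almost everyone. In particular, it applies if no good is worth more than a third of a share.

We do not obtain this ratio for the ordinary share in all instances. We also give neither a polynomial-time algorithm nor an explicit value of $C$.

The proofs have three ingredients.

- **Slack.** Call a good *essential* if its bundle falls below $2/3$ of the share without it. Each agent has a lottery over satisfactory sets that uses essential goods at about the proportional rate, and all other goods at a strictly smaller rate. Usually the lottery mixes goods from many bundles. With small probability it takes most of one bundle, which creates the slack.
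- **Rounding.** Hypergraph matching turns these lotteries into an allocation for almost all agents. The slack becomes a random *reservoir* of goods, which round robin divides among the remaining agents.
- **Exact counting.** A bundle has at most two essential goods, so the goods with little or no slack number about $n$ or $2n$ in the remaining cases. We account for them up to an additive constant and finish by local exchanges.

### 1.2 Related Work

The closest results for submodular valuations are those of Ghodsi et al. [9] and Ben Uziahu and Feige [2]. For the ordinary share, no ratio above $2/3$ is possible for any $n\ge2$ [5]. Chekuri et al. [4] round fractional allocations while losing one good per agent. We use their result for goods of small marginal value. The constant $1-1/e$ is also the limit for welfare maximization with polynomially many value queries [13].

For additive valuations, Feige and Grinberg [7] showed that the 1-out-of-$(n+O(\log^2n))$ share is always attainable. They also showed that the ratio for the ordinary share tends to $1$ [8]; see also [12]. Their proofs likewise serve almost all agents first and then repair the allocation. However, they rely on reducing to instances in which all agents rank the goods alike, and this reduction is not available for submodular valuations.

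From combinatorics we use the theorems of Pippenger and Spencer [15], Kahn [10], and Munhá Correia, Pokrovskiy and Sudakov [14]. Reserving a random set for the last agents is a standard device, used for example in [14]. Our barriers are space barriers in the sense of Keevash and Mycroft [11], and our exchanges are Dirac-type switchings. Taking part of one bundle and supplementing it from elsewhere is reminiscent of the work of Feige and Vondrák [6] on welfare.

## 2 Notation and Preliminaries

Each agent $i$ has a monotone submodular function $v_i$ on the set $M$ of goods, with $v_i(\emptyset)=0$. Her 1-out-of-$d$ share is
$$\mu_i^d=\max_{(B_1,\dots,B_d)}\min_j v_i(B_j),$$
where the maximum is over partitions of $M$. Goods left over by our constructions can be assigned arbitrarily. We fix $\varepsilon\in(0,0.01)$ and put
$$\alpha=1-1/e-\varepsilon,\qquad \eta=\varepsilon/6,\qquad L=20/\eta .$$

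A *valuation* is a monotone submodular function $f:2^M\to[0,1]$; we allow $f(\emptyset)>0$. Write $f(S\mid A)=f(S\cup A)-f(A)$. For $z\in[0,1]^M$, let $R(z)$ contain each good $g$ independently with probability $z_g$, and let $F(A,z)=\mathbb E f(A\cup R(z))$. Submodularity gives
$$\sum_g z_g\,\mathbb Ef(g\mid A\cup R(z))\le\sum_g z_g\,\partial_gF(A,z)\le1, \tag{1}$$
$$f(S\cup P)+f(S\cup P')\ge f(P\cup P')+f(S). \tag{2}$$

A *standard instance* has $n$ agents. Each has a valuation $v_i$ and $n$ disjoint *bundles* of value $1$. An agent is *satisfied* by a set of value at least $\alpha$. By adding private worthless goods, we assume that every bundle has as many goods as we need.

**Definition 1.** Let $f(B)=1$. A good $g\in B$ is *essential* if $f(B-g)<2/3$.

An essential good has marginal value above $1/3$ with respect to every subset of $B-g$. Hence $B$ has at most two essential goods, and two of them together are worth more than $2/3$. If $f(\emptyset)\ge1/3$, then $B$ has at most one, and that good alone has value above $2/3$.

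We argue along sequences of instances with $n\to\infty$ and pass to subsequences freely. Implicit constants may depend on any parameter that is fixed along the sequence. We use three known results.

**Lemma 1 ([4]).** Let the agents have monotone submodular functions $f_i$, and let $z^i$ be a fractional allocation. There is an allocation with $f_i(A_i)\ge F_i(\emptyset,z^i)-\max_gf_i(g\mid\emptyset)$ for all $i$.

**Lemma 2 ([15, 10]).** For all $k$ and $\iota>0$ there is $\sigma>0$ with the following property. Let $\xi$ be a fractional matching in a hypergraph with edges of size at most $k$, such that the edges through any two distinct vertices have total weight at most $\sigma$. Then there is a random matching that contains each edge $e$ with probability at least $(1-\iota)\xi_e$.

The cited theorems say that a multihypergraph with such edges, degrees at most $d$ and codegrees at most $\sigma d$ has a proper edge colouring with $(1+\iota/2)d$ colours when $d$ is large. Lemma 2 follows by taking $\lfloor d\xi_e\rfloor$ copies of each edge and choosing a random colour class.

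**Lemma 3 ([14]).** For large $k$, any $k$ matchings of size at least $k+20k^{15/16}$ in a graph admit a choice of pairwise disjoint edges, one from each matching.

## 3 Instances with Few Contested Goods

**Theorem 1 (Main Result for Few Contested Goods).** For all $\varepsilon,\kappa>0$ there is $n_0$ such that the following holds for $n\ge n_0$. Call a good $g$ *contested* if $v_i(g)>\mu_i^n/3$ for more than $(1-\kappa)n$ agents. If at most $(1-\kappa)n$ goods are contested, then some allocation satisfies
$$v_i(A_i)\ge(1-1/e-\varepsilon)\,\mu_i^n\qquad\text{for all }i.$$

The three lemmas of this section are also the tools for Section 4.

### 3.1 Reservoirs

Fix a standard instance, a set $Q\subseteq M$ and an integer $r$. Let $Z$ be the intersection of $Q$ with the union of $r$ independent random bundles of agent $i$, and define
$$v_i^{Q,r}(S)=\mathbb E\,v_i(S\cup Z).$$
This is a valuation, and it increases with $Q$ and $r$.

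The numbers $\Delta_i^r=v_i^{Q,r+1}(\emptyset)-v_i^{Q,r}(\emptyset)$ are nonincreasing in $r$ and sum to at most $1$. Averaging over her bundles $B$ gives
$$\operatorname{avg}_B\big(1-v_i^{Q,r}(B\setminus Q)\big)\le\Delta_i^r\le1/r. \tag{3}$$
If a $\lambda$ fraction of her bundles have $v_i(B\cap Q)\ge s$, then
$$v_i^{Q,r}(\emptyset)\ge s\,(1-(1-\lambda)^r). \tag{4}$$

**Lemma 4.** For every $\rho>0$ there is $c=c(\rho)>0$ with the following property. Let $r\le\sqrt n$, and let $R$ contain each good of $Q$ independently with probability $\rho$. With probability $1-o(1)$, the set $R$ is a *reservoir*: after deleting any $cn/r$ goods, it can be divided among any $cn/r$ agents so that
$$v_i(S\cup A_i)\ge v_i^{Q,r}(S)-\eta\qquad\text{for all }S .$$

*Proof.* Split $R$ at random into $N=\lfloor\rho\eta n/(4r)\rfloor$ parts. Call a part $P$ useful for $i$ if $\frac rn\sum_{g\in Q}v_i(g\mid P)\le\eta/2$. In that case $\mathbb Ev_i(Z\mid P)\le\eta/2$. By (1) and Markov's inequality, each part is useful with probability at least $1/2$.

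Usefulness is an increasing event in the contents of a part, so these events are negatively associated [16]. By the Chernoff bound, with probability $1-o(1)$ every agent has $N/3$ useful parts. For small $c$, at least $N/4$ of them are untouched by the deletions.

Let $k\le cn/r$ agents pick greedily, in round robin, until the reservoir is empty. Fewer than $k$ goods disappear before the first pick of $i$. Each of her picks has at least the marginal value of every good taken in the following round. Thus $\sum_gv_i(g\mid A_i)\le2k$, summed over the reservoir.

So some useful part has $v_i(P\mid A_i)\le8k/N\le\eta/2$, provided $c$ is small. Hence $\mathbb Ev_i(Z\mid A_i)\le\eta$, which gives the claim. ∎

### 3.2 Plans

Choose an integer $k_0$ such that $(1-\eta^2/2)^{k_0}<\vartheta:=1/(8Lk_0)$. Put
$$K_0=k_0+2+\lceil1/\eta\rceil,\qquad\gamma=\frac1{26(K_0+1)},\qquad\gamma_1=\frac{\gamma\eta^2}{2L},$$
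$$k_1=\Big\lceil\frac{8k_0}{\eta\gamma_1}\Big\rceil,\qquad K=k_1+2+\lceil1/\eta\rceil,\qquad\delta=\min\Big\{\frac{\eta\vartheta}4,\frac{\gamma_1}{16k_0}\Big\}.$$

A *configuration* for $f$ is a pair $(T,z)$ with $|T|\le K$ and $F(T,z^\circ)\ge\alpha+3\eta$. Here $z^\circ$ is the restriction of $z$ to the goods with $f(g\mid T)\le\eta$. We call $T$ the *core*.

**Definition 2.** An *$N$-plan* for $f$ is a finitely supported random configuration, labelled *diffuse* or *rigid*, with the following properties.

- (P1) Always $z_g\le N^{-2/3}$.
- (P2) Given $z$ and the label diffuse, the core is the set of terms of a random sequence. Each term, given the earlier ones, equals any fixed good with probability at most $N^{-2/3}$.
- (P3) Rigid cores have at most $K_0$ goods, $\Pr[\text{rigid}]\le\gamma$, and $\Pr[\text{rigid},\,g\in T]\le\gamma/N$ for all $g$.

The *load* of the plan on $g$ is $\ell(g)=\Pr[g\in T]+\mathbb Ez_g$.

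Mixtures of $N$-plans are $N$-plans. We build plans with two devices. For both, let $U_1,\dots,U_{N'}$ be disjoint sets, and let $z=\lambda/N'$ on their union, where $\lambda\le L$.

*Covering.* If $\lambda=L$, then by (1) at least 95% of the sets satisfy $\mathbb Ef(U_b\mid R(z))\le\eta$. We call these sets *covered*.

*Completion.* Start from a set $T$. While the goods with $f(g\mid T)>\eta$ have total $z$-mass above $\eta$, add to $T$ a uniformly random one of them from the support of $z$. There are at most $1/\eta$ steps, and each picks a given good with probability at most $L/(\eta N')$. The final set $T'$ satisfies $F(T',z^\circ)\ge F(T,z)-\eta$.

**Lemma 5.** Consider $N$ disjoint bundles of $f$-value $1$, with $N\to\infty$. There is an $N$-plan, supported on their union, with
$$\ell(g)\le\frac{1+o(1)}N\ \text{ for essential }g,\qquad\ell(g)\le\frac{1-\delta}N\ \text{ for all other }g.$$
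The vector $z$ vanishes on essential goods. If every bundle has exactly $s$ essential goods, then so does every core. If every bundle has exactly one good in a set $X$ and that good is essential, then every core has exactly one good in $X$.

*Proof.* Give the goods nonnegative prices such that the average bundle costs $1$. For a bundle, let $E$ be the price of its essential goods and $P$ the price of the rest. We construct a plan whose load has price at most $\operatorname{avg}(E+(1-2\delta)P)+o(1)$. Only finitely many plans arise from the construction, so the minimax theorem then gives a mixture with the stated loads.

*Classes.* In each bundle, fix an order of the essential goods, with the good of $X$ first. Let $p_1\ge p_2\ge\cdots$ be the prices of the other goods, and let $c_k=\sum_{s>k}p_s$.

Discard the bundles that cost more than $\log N$. Put two bundles in the same class if they have equally many essential goods and the following agree after rounding down to multiples of $1/\log N$: the prices of the essential goods, $p_1,\dots,p_{k_1+1}$, and $P$. Discard the classes with fewer than $N^{3/4}$ members. Only $o(N)$ bundles are lost in total.

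The plan first picks a class with probability proportional to its size $N'$. Within a class the prices above agree up to $o(1)$, and we omit this error below.

Given $k\le k_1$, the essential goods and the $k$ most expensive other goods of a bundle occupy numbered *slots*. The remaining goods are *cheap*.

*The diffuse option with parameter $k$.* Let $z=(1-\eta)/N'$ on the cheap goods of the class, and let $T$ contain one independent uniform good from each slot. We claim that $\mathbb EF(T,z)\ge1-1/e-\eta$.

To see this, let the goods of the class arrive independently at rate $1/N'$, and let $\phi(t)$ be the expected value of those present at time $t$. Submodularity gives $\phi'\ge1-\phi$, so $\phi(1-\eta)\ge1-1/e-\eta$. Also by submodularity, replacing the arrivals in a slot by one uniform good does not lower the expectation. This proves the claim.

Now fill the slots one at a time. Each time, choose uniformly among the goods that lower the conditional expectation by at most $\eta/K$. By Markov's inequality, at least an $\eta/K$ fraction of the slot qualifies. Then apply completion. The resulting value is at least $1-1/e-3\eta=\alpha+3\eta$, properties (P1) and (P2) hold, and the price is at most
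$$E+P-\eta c_k+p_{k+1}/\eta .$$

*The rigid option.* Take $k=k_0$ and $z=L/N'$ on the cheap goods. Choose a uniform bundle among those whose cheap part is covered. Let $T$ consist of its slot goods, except the most expensive inessential one, and apply completion. The value is at least $2/3-2\eta\ge\alpha+3\eta$, and the price is at most
$$E+P-p_1+2Lc_{k_0}.$$

*Choosing between them.* Suppose that $c_{k_0}\ge\vartheta P$. By the choice of $k_0$, some $k<k_0$ has $p_{k+1}\le\eta^2c_k/2$. The diffuse option for this $k$ costs at most $E+P-\eta\vartheta P/2$.

Otherwise $p_1\ge P/(2k_0)$, so the rigid option costs at most $E+P-P/(4k_0)$. Use it with probability $\gamma_1$. With the remaining probability use the diffuse option for $k_1$, which costs at most $E+P+P/(\eta k_1)$. The mixture costs at most $E+P-\gamma_1P/(8k_0)$.

In both cases the cost is at most $E+(1-2\delta)P$. The choice of $\gamma_1$ ensures (P3), and the remaining assertions hold by construction. ∎

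### 3.3 Rounding the Plans

A *request* of an agent consists of a valuation $f$, an $N$-plan for $f$, a weight $a\ge0$, and one of boundedly many *kinds*. The *mass* of a kind is the total weight of its requests. The *total load* of a good is $\sum a\,\ell(g)$, summed over all requests.

A request is *granted* if, for some configuration $(T,z)$ of its plan, the agent receives a set $A$ with
$$T\subseteq A\subseteq T\cup\operatorname{supp}z\qquad\text{and}\qquad f(A)\ge\alpha+\eta .$$

A *cost* is specified by a set $S\subseteq M$ and an integer $q\in[0,K]$ for each configuration of each request. Its expected value is $\sum a\,\mathbb E[q+z(S)]$. Its realized value is the sum of $q+|(A\setminus T)\cap S|$ over the granted requests.

**Lemma 6.** Fix $\zeta>0$ and boundedly many costs. Suppose that the smallest $N$ tends to infinity, and that the requests of each agent satisfy $\sum a\le1$ and $\sum a/N\le6/n$.

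Let at most two triples $(Q,r,\rho)$ as in Lemma 4 be given, and let $\rho_g$ be the sum of those $\rho$ with $g\in Q$. Suppose that $\rho_g\le\gamma$, and that the total load of $g$ plus $\rho_g$ is at most $1+o(1)$, uniformly in $g$.

Then there are disjoint reservoirs for these triples, and disjoint sets outside them that grant at most one request per agent, such that:

1. a kind of mass $m$ has between $(1-\zeta)m-O(1)$ and $m$ grants;
2. each realized cost is at most $1+\zeta$ times its expected value, plus $O(1)$.

*Proof.* Ignore the kinds of bounded mass, and fix a constant $\iota>0$ that is small enough. Surplus grants can be withdrawn, so the upper bound in (1) needs no argument.

*Cards.* A *card* $c$ records a request, a label, the vector $z$ and the numbers $q$. A rigid card also records the core. Its mass $m_c$ is the weight of the request times the probability of these data.

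Delete the cards for which some cost exceeds $1/\iota$ times its average in the kind. Also delete the diffuse cards whose numbers $q$ have probability below $\iota$, given the request, the label and $z$. Each kind loses an $O(\iota)$ fraction of its mass, where this implicit constant does not depend on $\iota$. Given a remaining diffuse card, the probability of any event concerning the core exceeds its probability in (P2) by a factor of at most $1/\iota$.

We call both agents and goods *vertices*. Let $V_c$ consist of the agent of $c$, together with the core if $c$ is rigid. Put $\sigma_g=\sum_cm_cz^c_g$.

*The random experiment.*

1. Place each good independently in at most one reservoir, with the prescribed probabilities.
2. Attempt each rigid card a $\mathrm{Poisson}(2m_c)$ number of times. An attempt is *clean* if $V_c$ avoids the reservoirs and all other attempts. By (P3), each vertex has rigid mass at most $6\gamma$, so an attempt is clean with probability at least $1-13\gamma(K_0+1)=1/2$. Using an independent coin, *activate* clean attempts so that each attempt is activated with probability exactly $1/2$.
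3. Call an agent *free* if she is in no activated attempt, and let $\pi_i$ be the probability of this. She independently draws at most one of her diffuse cards, choosing $c$ with probability $m_c/\pi_i$. The card is activated if she is free.
4. Independently mark each good as *shared* with probability $(\sigma_g+\iota)/(1+3\iota)$.

The indicator $I_c$ of activation has mean $m_c$. Call a good free if it is not shared, not in a reservoir and not in an activated rigid core. Let $\pi_g$ be the probability of this, and let $\lambda_g$ be the mass of diffuse cores containing $g$. The load hypothesis gives
$$\pi_g\ge(\lambda_g+\iota)/(1+3\iota).$$
For every vertex $u$, put $Z_u=\mathbf 1[u\text{ is free}]/\pi_u$. These variables are bounded and have mean $1$.

*Weak dependence.* Let $\chi(u,u')$ be $\mathbf 1[u=u']$ plus the expected number of chains of at most three distinct attempts that join $u$ to $u'$, when all attempt rates are doubled. This kernel is symmetric and has bounded row sums. Extend it additively to sets.

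The *picture* at a vertex set $S$ consists of its marks and reservoir assignments, the attempts meeting it, and which of them are activated. Bounded functions of the pictures at $S$ and $S'$ have covariance $O(\chi(S,S'))$.

Indeed, reveal the attempts meeting $S$, the labels of their vertices and of $S$, and all attempts meeting those vertices. Take everything else from an independent copy of the experiment. The result has the original law, and its picture at $S$ is already determined. Its picture at $S'$ agrees with that of the copy unless the two sets intersect or are joined by such a chain.

For $c\ne c'$ it follows that $\mathbb EI_cI_{c'}\le m_cm_{c'}(1+O(\chi(V_c,V_{c'})))$. Every vertex lies in cards of bounded total mass, so for $h_c\ge0$,
$$\operatorname{Var}\sum_ch_cI_c=O\Big(\max_ch_c\cdot\sum_ch_cm_c\Big). \tag{5}$$
Thus, with probability $1-o(1)$, the number of activated cards of each kind, and their total costs, are within a factor $1\pm o(1)$ of their means.

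*Fractions of shared goods.* By (5) and (P1), the demand $W_g=\sum_cz_g^cI_c$ exceeds $\sigma_g+\iota$ with probability $o(1)$. Let $J$ consist of the goods for which it does, the reservoirs, and the activated rigid cores. The set $J$ is independent of the shared marks.

An agent with configuration $(T,z)$ is offered the fraction $z_g^\circ/(\sigma_g+\iota)$ of every shared good outside $J$. These offers are jointly feasible. We claim that, given that her card is activated, the core and the offer have multilinear value at least $\alpha+2\eta$ with probability $1-o(1)$.

First ignore $J$, and call the offer $\bar z$. Then
$$\mathbb EF(T,\bar z)=F\big(T,z^\circ/(1+3\iota)\big)\ge\alpha+3\eta-3\iota .$$
By the Efron–Stein inequality and (1), the variance is at most $\max_gz_g/\iota=o(1)$.

Next fix the shared marks and order the goods. Put
$$\omega_g=\mathbb E\big[\mathbf 1[g\in R]\,f(g\mid T\cup R_{<g})\big],\qquad R=R(\bar z).$$
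These weights sum to at most $1$, and each is $o(1)$. Removing $J$ loses at most $\omega(J)$. By (5) and the inequalities of Chebyshev and Markov, $\omega(J)\le7\gamma+o(1)$ with probability $1-o(1)$. Since $7\gamma+3\iota<\eta$, this suffices.

Conditioning on activation does not affect the conclusion. It adds one attempt or fixes one draw, which changes each demand by $o(1)$, and otherwise conditions on an event of probability at least $1/2$.

*Diffuse cores.* For an activated diffuse card $c$ of agent $i$, give the edge $\{i\}\cup T$ the weight
$$\xi_{\{i\}\cup T}=\Pr[T\mid c]\prod_{g\in T}Z_g .$$
We use the estimate $\mathbb E\prod_{u\in S}Z_u=1+O(\sum_{u\ne u'\in S}\chi(u,u'))$ for sets of bounded size. We also use $\sum aN^{-4/3}=o(1)$, where the sum is over all requests.

By (P2) and the bounded row sums of $\chi$, the total weight at $i$ has mean $1+o(1)$ and variance $o(1)$ before we condition on her being free.

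The total weight at a good $g$ is $Z_gY_g$, where $Y_g$ is the same sum with the factor $Z_g$ omitted. By (P2), a request contributes $O(aN^{-4/3})$ to the error in the mean of $Y_g$, so $\mathbb EY_g=\lambda_g+o(1)$. Moreover, $\operatorname{Var}Y_g=o(1)$, for two reasons:

- Each agent contributes only $o(1)$ to $Y_g$.
- Edges $e,e'$ of different agents contribute $O(\chi(e-g,e'-g))$ times the product of their masses. These terms sum to $o(1)$, because the mass of edges through $g$ and any other vertex is $o(1)$.

Delete every edge that contains a good with $Y_g>\lambda_g+\iota$, that lies at an agent of total weight above $1+\iota$, or whose offer has value below $\alpha+2\eta$. The products of the $Z_g$ are bounded, and conditioning on a card is harmless as before. So a kind of mass $m$ loses expected weight $o(m)$.

After division by $1+3\iota$, the remaining weights form a fractional matching. By (P2), with probability $1-o(1)$ its weight through any two vertices is $o(1)$. Apply Lemma 2. In expectation, only an $O(\iota)$ fraction of the activated diffuse cards of each kind remain unmatched, again with a constant independent of $\iota$. We serve the matched cards, and the activated rigid cards whose offers have value at least $\alpha+2\eta$.

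*Conclusion.* Apply Lemma 1 to the offers, restricting each agent's marginal function to the support of her offer. She loses at most $\eta$, so her request is granted.

To control costs, add one fictitious agent for each atom of the Boolean algebra generated by the sets $S$. She counts the goods of her atom and holds all fractions of them that were not offered. She loses at most one good in Lemma 1. Hence the number of shared goods of $S$ that go to real agents exceeds the total offer of $S$ by $O(1)$.

Given the demands, that total offer is bounded by a sum of independent variables in $[0,1]$ with mean at most $\sum_{g\in S}W_g$. It is therefore at most $(1+\iota)\sum_{g\in S}W_g+O(1)$ with probability $1-\iota$.

For small $\iota$, Markov's inequality and Lemma 4 show that all the required properties hold together with positive probability. ∎

### 3.4 Proof of Theorem 1

Suppose that there are counterexamples with $n\to\infty$. Replace $v_i$ by $\min\{1,v_i/\mu_i^n\}$. Agents with share zero get a new valuation on new private goods instead. This gives standard instances.

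Let $Q$ be the set of goods that are essential for at most $(1-\kappa)n$ agents. Every other good is contested, so each agent has at least $\kappa n$ bundles inside $Q$. By (4), $v_i^{Q,r}(\emptyset)\ge2/3$ for some constant $r$.

Each agent requests the plan of Lemma 5 for all her bundles, with weight $1$. The total load is at most $1+o(1)$ everywhere and at most $1-\delta\kappa+o(1)$ on $Q$. Apply Lemma 6 with $\rho=\min\{\gamma,\delta\kappa\}$ and $\zeta=c(\rho)/(2r)$. At most $c(\rho)n/r$ agents remain, and the reservoir gives each of them value at least $2/3-\eta\ge\alpha$. This is a contradiction. ∎

## 4 General Instances

**Theorem 2 (Main Result for General Instances).** For every $\varepsilon>0$ there is a constant $C$ such that every instance with $n\ge1$ monotone submodular agents has an allocation with
$$v_i(A_i)\ge(1-1/e-\varepsilon)\,\mu_i^{n+C}\qquad\text{for all }i.$$

**Corollary 1.** Among $n$ agents, any $n-C$ can simultaneously receive $1-1/e-\varepsilon$ of their ordinary maximin shares. Hence some lottery gives each agent this value with probability at least $1-C/n$.

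The corollary follows by applying the theorem to the chosen agents. The theorem rests on the following proposition.

**Proposition 1.** Consider standard instances with $n\to\infty$ in which $v_i(g)<\alpha$ for all $i$ and $g$. Let $D$ be a set of agents with $|D|\to\infty$ and $|D|\le\sqrt n$. Along a subsequence, all agents outside $D$ can be satisfied.

Let $e(g)$ be the fraction of agents for whom $g$ is essential, so that $\sum_ge(g)\le2n$. After passing to a subsequence, one of two cases holds. Either at most $(2-\kappa)n$ goods have $e(g)>1-\kappa$ for some fixed $\kappa\in(0,1)$, or $(2-o(1))n$ goods have $e(g)=1-o(1)$.

### 4.1 Fewer Than Two Widely Essential Goods per Agent

Assume the first case, and let $Q=\{g:e(g)\le1-\kappa\}$. Each agent has at least $\kappa n/2$ bundles with at most one good outside $Q$. These satisfy $v_i(B\cap Q)>1-\alpha>0.36$. By (4), $w_i=v_i^{Q,r}$ has $w_i(\emptyset)\ge1/3$ for some constant $r$.

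Let $e'(g)$ be the fraction of agents for whom $g$ is essential under $w_i$. Then $e'\le e$ and $\sum_ge'(g)\le n$. A good that is essential under $w_i$ has $w_i(g)>2/3$.

We use a first reservoir on $Q$ with $\rho_1=\min\{\gamma,\delta\kappa\}/4$. Put $\beta=\min\{1/2,\ c(\rho_1)/(2r)\}$.

A *mixed request* of weight $a$ on $N$ bundles requests the plan of Lemma 5 for $v_i$ with weight $(1-\beta)a$, and the plan for $w_i$ with weight $\beta a$. These two requests have different kinds. The first reservoir is large enough to satisfy all agents granted a $w_i$-plan. Up to a factor $1+o(1)$, a mixed request places on a good a load of at most

- $a/N$ in all cases;
- $(1-\delta\beta)a/N$ if the good is not essential under $w_i$;
- $(1-\delta)a/N$ if it is not essential under $v_i$.

Suppose first that, for some fixed $\kappa'>0$, at most $(1-\kappa')n$ goods have $e'(g)>1-\kappa'$. Each agent makes a mixed request of weight $1$ on all her bundles. The loads leave room for a second reservoir on $\{g:e'(g)\le1-\kappa'\}$, with density $\min\{\gamma,\delta\beta\kappa'\}/4$. Every agent has $\kappa'n$ bundles inside this set, so we finish as in Section 3.4.

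Otherwise $(1-o(1))n$ goods have $e'(g)=1-o(1)$. Put $X=\{g:e'(g)\ge1/2\}$, so that $|X|=(1+o(1))n$. Call a bundle *generic* if it has exactly one good of $X$ and that good is essential under $w_i$. All but $o(n)$ agents lie outside $D$ and have $n-o(n)$ generic bundles. Call these agents *typical*.

Let $t=n-|X|$ if this exceeds $|D|$, and $t=0$ otherwise. Then $n-|D|-t\le|X|$, and every agent has $t$ bundles that avoid $X$. Put $\delta'=\delta\beta\kappa/8$. Each typical agent makes two mixed requests, whose kinds we keep separate:

- one of weight $(1+\delta')t/n$ on $t$ bundles that avoid $X$;
- one with the remaining weight on her generic bundles.

The total load is at most $1+o(1)$ on $X$, at most $1-\delta\kappa/2$ on $Q$, and at most $1-\delta\beta/4$ outside $X$. So there is room for a second reservoir on $Q'=Q\cup(M\setminus X)$, with density $\min\{\gamma,\delta\beta\kappa\}/8$. We use it for
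$$w_i'=v_i^{Q',r'}\ge w_i,\qquad r'=\max\{r,36\}.$$

Apply Lemma 6 with a small enough $\zeta$. We can keep exactly $t$ served agents who hold no good of $X$, so that at most $2\zeta n$ agents are unserved. Every other served agent holds exactly one good of $X$. Delete the $o(n)$ goods of $X$ from the reservoirs.

We now serve the remaining agents outside $D$. Anyone whose set changes in this step returns her old set and draws on the second reservoir.

First take an agent who is not typical. At least $n/3$ of her bundles have at most one good of $X$. By (3), at least $n/4$ of these have $w_i'(B\cap X)\ge2/3$. Give her such a set $B\cap X$ that is not held by another atypical agent. If a typical agent holds it, that agent becomes unserved.

Next take an unserved typical agent $i$. At most $n-|D|-t-1<|X|$ goods of $X$ are held, so some $x\in X$ is free. At least $n/2$ agents $j$ have $w_j(x)>2/3$. All but $3\zeta n$ agents hold a good of $X$, and all but $o(n)$ goods $x'\in X$ have $w_i(x')>2/3$. So some such $j$ holds such an $x'$. Give $x'$ to $i$ and $x$ to $j$.

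At most $5\zeta n$ agents draw on the second reservoir, which is within its capacity for small $\zeta$. This settles the first case.

### 4.2 Two Widely Essential Goods per Agent

Assume the second case. Put $H=\{g:e(g)\ge1/2\}$ and $Q=M\setminus H$, so that $|H|=(2+o(1))n$. Now call a bundle *generic* if it has two essential goods and these are exactly its goods in $H$. We call these two goods its *pair*. Of the $n^2$ bundles of all agents, only $o(n^2)$ are not generic.

For a parameter $r$, write $w_i=v_i^{Q,r}$. Agent $i$ *accepts* $S$ if $w_i(S)\ge0.65$. A bundle $B$ is *sound* if $w_i(B\cap H)\ge1-\eta$. By (3), she has at most $n\Delta_i^r/\eta\le n/(\eta r)$ unsound bundles. Inequality (2) gives:

> (∗) If $P\cup P'$ is a bundle of $i$, or the pair of one of her sound generic bundles, and $w_i(S)>1/3$, then she accepts $S\cup P$ or $S\cup P'$.

#### Step 1: Barriers and parameters

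A *barrier* is a choice, along a subsequence, of $r_0\to\infty$ and $Y\subseteq H$ with $|Y|\ge n-o(n)$, such that the following holds for $r=r_0$: only $o(n^3)$ triples $(i,y,y')$ with $y,y'\in Y$ have $\{y,y'\}$ accepted by $i$.

If there is a barrier, pass to its subsequence and put $X=H\setminus Y$. If there is none, put $X=Y=H$ and $r_0=n$.

In the barrier case, (∗) shows that only $o(n^2)$ generic bundles have their pair inside $Y$. Hence $|X|$ and $|Y|$ are both $n+o(n)$, and almost all pairs meet both sides. In this case we add the latter condition to the definition of generic.

Choose $\varphi_0\to0$, with $\varphi_0\ge n^{-1/16}$, that bounds all the relative errors above and has the following two properties:

- All but $\varphi_0n$ agents are *typical*: they lie outside $D$ and have at least $(1-\varphi_0)n$ generic bundles.
- All but $\varphi_0n$ goods of $H$ lie in generic bundles of at least $(1-\varphi_0)n$ agents.

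Let $\bar\Delta^r$ be the average of $\Delta_i^r$ over the agents. Since $\sum_r\bar\Delta^r\le1$ and the harmonic series diverges, we can fix $r\to\infty$ with $r\le\min\{r_0,\varphi_0^{-1/2}\}$ and $r\bar\Delta^r\to0$. Put
$$\varphi=\varphi_0+\bar\Delta^r,\qquad\psi=\sqrt{\varphi/r},$$
so that $\varphi=o(\psi)$ and $\psi=o(1/r)$.

In the barrier case, only $O(\varphi n^3)$ triples $(i,x,y)$ with $x\in X$ and $y\in Y$ have $\{x,y\}$ unaccepted by $i$. Indeed, by (∗) she accepts $\{x,y\}$ whenever $\{x,y'\}$ is the pair of one of her sound generic bundles, $y$ is essential for her, and she does not accept $\{y,y'\}$. Call a good of $H$, or a typical agent, *normal* if it lies in at most $n^2/100$ unaccepted triples.

Without a barrier, call all typical agents normal, together with the goods that lie in generic bundles of at least $(1-\varphi_0)n$ agents. In both cases, all but $O(\varphi n)$ agents and goods of $H$ are normal.

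#### Step 2: Types of bundles

A set $S$ is *$X$-like* for $i$ if she accepts $S+y$ for at least $n/3$ goods $y\in Y$. Define *$Y$-like* symmetrically. For a typical agent, (∗) yields two facts.

- Every $S$ with $v_i(S)>1/3$ is $X$-like or $Y$-like. To see this, apply (∗) to her $n-o(n)$ sound generic pairs.
- If $P\cup P'$ is a bundle and $P$ is not $X$-like, then $P'$ is $X$-like. To see this, apply (∗) to her essential goods in $Y$. The same holds with the sides exchanged.

Every bundle of a typical agent therefore has one of the following types. If several apply, choose one, preferring plain.

- *Plain:* it has two essential goods, one $X$-like and the other $Y$-like.
- *Type $0$:* it has no essential good.
- *Type $X_s$, for $s\in\{1,2\}$:* it has $s$ essential goods, all $Y$-like, and removing any one of them leaves an $X$-like set.
- *Type $Y_s$:* the same with the sides exchanged.

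Indeed, two essential goods that do not make the bundle plain both fail to be $X$-like, or both fail to be $Y$-like. The two facts then give type $X_2$ or $Y_2$. With one essential good $g$, we also use $v_i(B-g)>1-\alpha>1/3$.

By Step 1, the typical agents have only $O(\varphi n^2)$ non-plain bundles in total. These bundles contain only $O(\varphi n^2)$ goods of $H$, counted with multiplicity.

Let $\mathcal X$ and $\mathcal Y$ initially consist of the normal goods of $X$ and of $Y$. Write
$$S_1=\mathcal X,\qquad S_2=\mathcal Y,\qquad S_3=\mathcal X\cup\mathcal Y,\qquad(b_1,b_2,b_3)=(1,1,2).$$
Without a barrier we consider only $S_3$.

We enlarge these sets in turn. To enlarge $S_1$, add a good outside it that is $X$-like for a typical agent not used before. That agent becomes the *sponsor* of this addition. Enlarge $S_2$ symmetrically. Enlarge $S_3$ by either kind of addition, using a good outside $S_3$.

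Each round stops after $\lceil\psi n\rceil$ additions, in which case $S_k$ is *ample*, or when no addition is possible, in which case $S_k$ is *closed*. A closed set contains every good of the corresponding sort for every typical agent who is not a sponsor.

#### Step 3: Serving the non-plain bundles

Let $\mathcal P$ consist of the typical agents who are not sponsors and have at most $n/10$ non-plain bundles. Then $n'=|\mathcal P|=n-O(\psi n)$. For a non-plain type $\tau$, let $m_\tau$ be the average number of bundles of that type over $\mathcal P$.

We make no requests for a type with bounded $m_\tau$. We also make none for an agent's family of bundles of type $\tau$ if it has fewer than $\sqrt{m_\tau}$ members.

For a family of $N$ bundles of type $X_s$, define a diffuse *supplementary plan* for $w_i$ as follows.

1. Put $z=L/N$ on the inessential goods of the family.
2. Choose a uniform bundle $B$ whose inessential part is covered, and a uniform essential good $g\in B$.
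3. Start the core with the other essential good of $B$, if there is one.
4. Add a uniform good $y\in Y$ such that $(B-g)+y$ is accepted. In the barrier case, also require $y\notin\mathcal X$. At least $n/4$ goods qualify.
5. Apply completion.

The value is at least $0.65-2\eta\ge\alpha+3\eta$. Apart from the choice of $y$, the load is at most $0.53/N$ on essential goods and at most $\Lambda/N$ on the others, where $\Lambda=L+L/\eta^2$. Type $Y_s$ is treated symmetrically.

Put $\delta'=\delta/(4\Lambda+4)$. For each family of size $N$, an agent of $\mathcal P$ makes the following requests, with the type as their kind:

- For type $0$, she requests the plan of Lemma 5 for $v_i$, with weight $(1+\delta')N/n'$.
- For the other types, she requests that plan with weight $(1-0.6\delta')N/n'$, and the supplementary plan with weight $\delta'N/n'$.

Apart from the goods chosen in item 4, she places load at most $(1-\delta'/20)/n'$ on each good of her non-plain bundles. The goods chosen in item 4 add $O(\varphi)$ to any total load. So there is room for a reservoir on $Q$ of constant density. Its capacity is of order $n/r$, which is much larger than $\psi n$.

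A requested type has mass at least $(1+0.4\delta')(m_\tau-\sqrt{m_\tau})$. Lemma 6 therefore lets us serve exactly $\lfloor m_\tau\rfloor$ agents of each such type. Call them *special*, and let
$$n_1=n-|D|-\#\{\text{special agents}\}.$$

**Claim 1.** The grants can be chosen so that at least $b_kn_1$ goods of each $S_k$ are unused.

*Proof.* The *heads* of a configuration are the essential goods in its core and the good chosen in item 4, if any. A configuration of type $X_s$ or $Y_s$ has at most $s$ heads.

Call the heads of types $X_s$ *exempt* for $S_2$ and $S_3$, and those of types $Y_s$ exempt for $S_1$ and $S_3$. Use the same term for the essential goods of bundles of these types. In Lemma 6, use as a cost the number of non-exempt goods of $S_k$ that are allocated.

Let $u_k$ be the average, over $\mathcal P$, of the number of non-exempt goods of $S_k$ in non-plain bundles. The good chosen in item 4 is either exempt or outside $S_k$. So the expected cost is at most $(1-\delta'/20)u_k$. For small $\zeta$, the realized cost is at most $(1-\delta'/40)u_k+O(1)$.

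Let $h_k$ be the sum of $s\,m_\tau$ over the types whose heads are exempt for $S_k$. The special agents use at most $h_k$ exempt heads.

Suppose that $S_k$ is closed. Then it contains $b_k$ goods from every plain bundle of an agent in $\mathcal P$, and all her exempt essential goods. Averaging over $\mathcal P$ gives
$$|S_k|\ge b_k\Big(n-\sum_\tau m_\tau\Big)+h_k+u_k .$$
There are $\sum_\tau m_\tau-O(1)$ special agents. Hence at least $b_k(n_1+|D|)-O(1)\ge b_kn_1$ goods of $S_k$ are unused.

Suppose instead that $S_k$ is ample. Then
$$|S_k\cap H|\ge b_kn-O(\varphi n),\qquad|S_k\setminus H|\ge\psi n-O(\varphi n).$$
Moreover, $h_k=O(\varphi n)$ and $u_k\le|S_k\setminus H|+O(\varphi n)$. So at least $b_kn+\delta'\psi n/40-O(\varphi n)\ge b_kn$ goods are unused. ∎

#### Step 4: Removing the remaining exceptions

In the barrier case, Claim 1 and Hall's theorem give disjoint sets $X'\subseteq\mathcal X$ and $Y'\subseteq\mathcal Y$ of unused goods, each of size $n_1$. Without a barrier, choose $2n_1$ unused goods of $S_3$. Call the chosen goods *available*, and delete from the reservoir the $O(\psi n)$ of them that lie in it.

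We maintain two available goods for each unserved agent outside $D$, one on each side in the barrier case. Any surplus is discarded.

First consider an available good that is not a normal good of its side. Give it to its sponsor, together with a normal available good with which she accepts it, taken from the opposite side in the barrier case. She has $n/3-O(\psi n)$ choices. Afterwards all available goods are normal and lie on their proper sides.

Next serve each unserved agent outside $D$ who is not normal. She has $n-o(n)$ sound bundles whose goods in $H$ are all available. Without a barrier, one of them has at most two such goods, and she takes these. With a barrier, she does the same if one of them has at most one good on each side.

Otherwise each of these bundles has two goods in $X$ or two goods in $Y$. There are at most $n/2$ bundles of each sort, so each sort has $n/2-o(n)$ members. Together they account for all but $o(n)$ of the available goods. Hence one bundle has exactly two goods of $H$, both in $X$, and another has exactly two, both in $Y$.

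The better good $x$ of the first has $w_i(x)\ge(1-\eta)/2$. By (2), she accepts $x$ together with one of the two goods of the second bundle, and she takes this set.

This step serves $O(\psi n)$ agents.

#### Step 5: Pairs

Every remaining agent is normal and has $n-O(\psi n)$ generic bundles whose pairs are available. For an agent with at most $\psi n$ unsound bundles, keep only the sound ones. This restriction applies to all but $O(\varphi n/\psi)=o(n)$ agents.

By Lemma 3, all but $O(\psi n)$ of the remaining agents receive one of these pairs. Such a pair is worth more than $2/3$ without any help from the reservoir.

We serve the others one at a time by *augmentations*. An augmentation gives accepted sets to one unserved agent and to at most three agents served in this step. It uses only their goods and two unallocated available goods.

*The barrier case.* Let $i$ be unserved, and let $x\in X'$ and $y\in Y'$ be unallocated. Choose two distinct served agents $j,k$ at random, holding $\{x_j,y_j\}$ and $\{x_k,y_k\}$. Consider the triples
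$$(i,x_j,y_k),\qquad(j,x_k,y),\qquad(k,x,y_j).$$
Since $i$, $x$ and $y$ are normal, each triple is unaccepted with probability at most $0.01+o(1)$. So an augmentation exists.

*The case without a barrier.* Suppose that, along a subsequence, there is no augmentation for an unserved agent $i$ and unallocated goods $a,b$. Put $f=w_i$, and call the pairs of her sound generic bundles *$i$-pairs*. Let $J$ consist of the agents $j$ such that:

- $j$ holds the pair of one of her own sound generic bundles;
- both goods she holds lie in $i$-pairs;
- $a$ and $b$ are essential for her.

Then $|J|=n-o(n)$. By (∗), each $j\in J$ accepts $a$ in place of one of her goods, which we call $a_j$. Define $b_j$ likewise, and let $A=\{a_j:j\in J\}$ and $B=\{b_j:j\in J\}$. Since there is no augmentation,
$$i\text{ does not accept }\{a_j,b_k\}\text{ for any }j\ne k. \tag{6}$$

By (∗) and (6), no $i$-pair lies inside $A$ or inside $B$. So all but $o(n)$ of the $i$-pairs contain exactly one good of $A$ and exactly one good of $B$. Call an $i$-pair *split* if these two goods differ.

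Suppose that $A\cap B=\emptyset$. Take three split pairs $\{c_s,d_s\}$ with $c_s\in A$ and $d_s\in B$, labelled so that $f(c_1)\ge f(c_2)$. Agent $i$ accepts each of them, so by (6) each is held by a single agent. Again by (6), $f(\{c_s,d_t\})<0.65$ for $s\ne t$. Two applications of (2) give
$$1-\eta+f(c_1)-0.65<f(\{c_1,c_3\})<1.3-f(d_2).$$
But $f(c_1)+f(d_2)\ge f(c_2)+f(d_2)\ge1-\eta$. So $2-2\eta<1.95$, which is false.

Hence $Y^*=A\cap B$ is nonempty. By (6), a good of $Y^*$ would be accepted with neither good of a split pair, contradicting (∗). So there are no split pairs, and all but $o(n)$ of the $i$-pairs meet $Y^*$. In particular, $|Y^*|=n-o(n)$.

Consider an agent $j$ who holds $\{x_j,y_j\}$ with $y_j=a_j=b_j\in Y^*$. Then $x_j\notin Y^*$, so for all but $o(n)$ such agents the $i$-pair containing $x_j$ has its other good in $Y^*$. By (6) and (∗), agent $i$ then accepts $\{x_j,y_j\}$.

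If such an agent $j$ accepted $\{y_k,y_l\}$ for distinct $k,l\ne j$, there would be an augmentation. Agent $k$ would take $a$ in place of $y_k$, agent $l$ would take $b$ in place of $y_l$, agent $j$ would take $\{y_k,y_l\}$, and agent $i$ would take $\{x_j,y_j\}$. So only $o(n^3)$ triples $(j,y,y')$ with $y,y'\in Y^*$ are accepted. This makes $(r,Y^*)$ a barrier, a contradiction.

Thus every agent outside $D$ is served. The agents who still need goods from the reservoir are those granted a supplementary plan, those served in Step 4, and those involved in augmentations. There are $O(\psi n)=o(n/r)$ of them, and each holds a set of $w_i$-value at least $\alpha+\eta$. The reservoir satisfies them all. This completes the proof of Proposition 1. ∎

### 4.3 Proof of Theorem 2

Suppose that there are counterexamples with $C\to\infty$. Remove the agents whose share is zero. Divide each other valuation by the share and truncate it at $1$. Each agent now has at least $C$ more disjoint bundles of value $1$ than there are agents.

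While some agent values a single good at $\alpha$ or more, give it to her and remove both. Every other agent loses at most one bundle, so the surplus of $C$ bundles is preserved.

Now add $C$ fictitious agents with bundles made of two private goods of value $1/2$ each. After discarding surplus bundles, we have a standard instance with $n\ge C$ agents in which every good has value below $\alpha$. Let $D$ consist of $\min\{C,\lfloor\sqrt n\rfloor\}$ fictitious agents.

By Proposition 1, all real agents are satisfied along a subsequence. This contradicts the choice of the instances. ∎

## 5 Conclusions

For submodular valuations, the value that a uniformly random allocation guarantees in expectation can be given, up to $\varepsilon$, to all but constantly many agents at once, and the exceptions can be chosen freely.

The extra bundles are needed in our proof only when it must use a bounded number of exceptional bundles. One such bundle can overlap a constant fraction of the goods that other agents need, so concentration no longer applies. Whether $C$ can be removed for all large $n$ remains open.

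It is also open whether these allocations can be found in polynomial time, since our constructions use the maximin partitions themselves. For the ordinary share, the best possible upper limit known is $2/3$ [5], and it would be interesting to know whether this ratio can be approached.
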